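# Optimal Pure Differentially Private Multiway Cut in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g_k\le 1.2787$ be the integrality gap of the simplex relaxation of multiway cut with $k$ terminals. For every fixed $\gamma>0$, we give a polynomial-time, $\varepsilon$-edge-differentially private algorithm that returns a multiway cut of cost at most $(g_k+\gamma)\,\mathrm{OPT}+O(n\log k/\varepsilon)$. The number of terminals is part of the input. The additive term is optimal for every approximation ratio, even for inefficient algorithms. The ratio is optimal up to $\gamma$ under the Unique Games Conjecture, even without privacy. Previous polynomial-time algorithms with pure privacy had either ratio $2$ or additive error $\widetilde O(nk/\varepsilon)$.

## 1. Introduction

### 1.1 The problem

The vertex set $V$, with $|V|=n$, and the terminals $t_1,\dots,t_k\in V$ are public. The private input is a vector $w$ of nonnegative rational weights on pairs of vertices. No bound on the weights is assumed.

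A *multiway cut* is a labeling $\ell:V\to[k]$ with $\ell(t_i)=i$. Its cost is $\sum_{uv}w_{uv}\mathbf 1[\ell(u)\ne\ell(v)]$, and OPT is the minimum cost.

Inputs $w,w'$ are *neighbors* if $\|w-w'\|_1\le1$. An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if
$$\Pr[\mathcal A(w)\in E]\le e^\varepsilon\Pr[\mathcal A(w')\in E]+\delta$$
for all neighbors and all events $E$. The case $\delta=0$ is called *pure* privacy, or $\varepsilon$-DP.

Let $\Delta_k$ be the probability simplex, with vertices $e_1,\dots,e_k$. Put
$$d(p,q)=\tfrac12\|p-q\|_1=\sum_i(p_i-q_i)_+ .$$
The relaxation of Călinescu, Karloff and Rabani [5] minimizes
$$f_w(x)=\sum_{uv}w_{uv}\,d(x_u,x_v)\qquad\text{over}\qquad \mathcal X=\{x\in\Delta_k^V:\ x_{t_i}=e_i\text{ for all } i\}.$$
Its value is denoted LP, and $\mathrm{LP}\le\mathrm{OPT}$.

The *integrality gap* $g_k$ is the least constant with $\mathrm{OPT}\le g_k\,\mathrm{LP}$ on all $k$-terminal instances. Adding isolated terminals shows that $g_k$ is nondecreasing in $k$. Brakensiek, Huang, Potechin and Zwick [7] proved $g_k\le1.2787$ for all $k$. Manokaran, Naor, Raghavendra and Schwartz [8] proved that any ratio below $g_k$ is Unique-Games-hard.

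### 1.2 Previous results

The best known polynomial-time guarantees are as follows.

| Source | Privacy | Ratio | Additive error |
|---|---|---|---|
| Dalirrooyfard, Mitrović, Nevmyvaka [1] | pure | $2$ | $O(n\log^2k/\varepsilon)$ |
| Chandra, Dinitz, Fan, Zou [2], with [7] | pure | $1.2787$ | $\widetilde O(nk/\varepsilon)$ |
| Liu, Meng [4], improving [3], with [7] | $\delta=1/\mathrm{poly}(n)$ | $1.2787+\gamma$ | $O(n\log n/(\gamma\varepsilon))$ |
| **This paper** | **pure** | $g_k+\gamma$ | $O(n\log k/(\gamma\varepsilon))$ |

Theorem 1.3 of [1] states the error as $O(n\log k/\varepsilon)$. Its formal version, Theorem 5.2, spends privacy budget $\varepsilon\log k$. We list the rescaled bound, as [2] does. Our result improves on either reading.

The ratio stated in [2] is $1.2965$, but that algorithm accepts any rounding scheme.

The third row is derived from private synthetic graphs that preserve all two-sided cuts. The cost of a partition is twice the expected cost of a random bipartition of its parts, so these graphs also preserve multiway cuts.

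Chandra et al. [2] also prove a lower bound of $\Omega(n\log k/\varepsilon)$ for pure privacy, which the exponential mechanism matches in exponential time. Their efficient algorithm matches it only for constant $k$.

### 1.3 New results

For $\varepsilon>0$, $\gamma\in(0,1]$ and $\beta\in(0,1/2]$, write
$$\mathcal E=\frac{n\log(2+\gamma k)}{\gamma\varepsilon}=O\!\left(\frac{n\log k}{\gamma\varepsilon}\right).$$
The constants in the following error bounds are absolute.

**Theorem 1 (main theorem).** For every fixed $\gamma$ there is an $\varepsilon$-DP algorithm for multiway cut, with $k\ge2$ part of the input, such that
$$\mathbb E[\mathrm{cost}]\le(g_k+\gamma)\,\mathrm{LP}+O(\mathcal E).$$
With probability at least $1-\beta$, its cost is at most $(g_k+\gamma)\mathrm{LP}+O(\mathcal E+\varepsilon^{-1}\log(1/\beta))$. It runs in time polynomial in the input length, $1/\varepsilon$ and $\log(1/\beta)$.

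In particular, cost $1.279\cdot\mathrm{OPT}+O(n\log k/\varepsilon)$ is achievable with pure privacy in polynomial time. Section 6 shows that both terms in Theorem 1 are optimal. We do not claim that the dependence on $\gamma$ is optimal or that the running time is practical.

Theorem 1 follows from two independent results. A *rounding scheme of ratio $\rho$* is a random measurable map $R:\Delta_k\to[k]$ with
$$R(e_i)=i,\qquad \Pr[R(p)\ne R(q)]\le\rho\, d(p,q)\quad\text{for all }p,q.$$
It is *efficient* if its joint values on any list of rational points can be sampled within total variation distance $\tau$, in time polynomial in the input length and $\log(1/\tau)$.

**Theorem 2 (making any rounding scheme private).** Given an efficient rounding scheme of ratio $\rho\le2$, the conclusions of Theorem 1 hold with $(1+\gamma)\rho$ in place of $g_k+\gamma$. Here $\gamma$ may be part of the input, and the running time is polynomial in $1/\gamma$.

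**Theorem 3 (attaining the gap efficiently).** For every fixed $\gamma>0$ there is a single algorithm that implements, for every $k$, an efficient rounding scheme of ratio $g_k+\gamma$.

Karger, Klein, Stein, Thorup and Young [6] proved that a scheme of ratio $g_k$ exists. Theorem 3 adds efficiency, including when $k$ grows with $n$. It is not needed if one applies Theorem 2 to an explicit scheme.

To obtain Theorem 1, apply Theorem 3 with $\gamma/2$ and then Theorem 2 with $\gamma/4$.

### 1.4 Approach and credits

The relaxation has about $nk$ dimensions, and private convex optimization costs about $1/\varepsilon$ per dimension. However, coordinates smaller than about $\gamma$ can be discarded at a multiplicative cost of $1+\gamma$. It therefore suffices to locate the large coordinates of *some* near-optimal solution.

We run the exponential mechanism on *linear sketches* of solutions, scoring a sketch by the best solution consistent with it. This score is convex and has sensitivity one, and its domain has only $O(n\log k/\gamma)$ dimensions. The sampled sketch gives each vertex a short list of terminals. We then solve the relaxation privately on these lists.

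We use several known ideas:

- the exponential mechanism [9] and its analysis for convex objectives [10];
- the Count-Min sketch [11], with a guarantee for all nonnegative vectors at once, as in [12];
- transformations of the simplex [15] and a spare label [14], both related to Lemma 4;
- the standard device of mixing in a uniform output to absorb sampling error;
- a differentiation argument in the spirit of [16], in Section 5.

## 2. Three lemmas

Fix $s=\lceil1/\gamma\rceil+1$, so that $(1-1/s)^{-1}\le1+\gamma$.

**Lemma 4 (discarding small coordinates).** There is a map $\sigma:\Delta_k\to\Delta_k$ that fixes every $e_i$ and satisfies
$$\operatorname{supp}\sigma(p)\subseteq\{1\}\cup\{i:p_i\ge1/s\},\qquad d(\sigma(p),\sigma(q))\le(1+\gamma)\,d(p,q).$$

*Proof.* Define
$$\sigma(p)_i=\frac{(p_i-1/s)_+}{1-1/s}\quad(i\ge2),\qquad \sigma(p)_1=1-\sum_{i\ge2}\sigma(p)_i .$$
Since $\sigma(p)_i\le p_i$ for $i\ge2$, we have $\sigma(p)\in\Delta_k$. The claims about vertices and supports are immediate.

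Put $a_+=\sum_{i\ge2}(\sigma(p)_i-\sigma(q)_i)_+$, and define $a_-$ by exchanging $p$ and $q$. The function applied to each coordinate $i\ge 2$ is nondecreasing and $(1+\gamma)$-Lipschitz. Hence $a_\pm\le(1+\gamma)d(p,q)$. Finally,
$$d(\sigma(p),\sigma(q))=\tfrac12\big(a_++a_-+|a_+-a_-|\big)=\max(a_+,a_-).\qquad\square$$

**Lemma 5 (exponential mechanism on a projection).** Let $\mathcal Q\subseteq\mathcal X$ be a nonempty polytope and $A$ a linear map, both independent of $w$. Let $\mathcal P=A\mathcal Q$ have dimension $D$. For $y\in\mathcal P$, define
$$F_w(y)=\min\{f_w(x):x\in\mathcal Q,\ Ax=y\}.$$
Let $a>0$. Draw $Y\in\mathcal P$ with density proportional to $e^{-aF_w}$, with respect to Lebesgue measure on the affine hull of $\mathcal P$.

Then $Y$ is $2a$-DP, and the excess $\xi=F_w(Y)-\min_{\mathcal Q}f_w$ satisfies
$$\mathbb E\,\xi\le 2D/a,\qquad \Pr[\xi>2(D+z)/a]\le e^{-z}\quad(z\ge0).$$

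*Proof.* Since $d\le1$, neighbors satisfy $|f_w-f_{w'}|\le1$ on $\mathcal X$. The fibers of $A$ do not depend on $w$, so $|F_w-F_{w'}|\le1$. The unnormalized density and its integral each change by a factor of at most $e^a$. This proves privacy.

The function $F_w$ is convex, being a partial minimum of a convex function. Translate $\mathcal P$ so that a minimizer is at the origin, and put $F=F_w-F_w(0)$. Then $F(y/2)\le F(y)/2$ and $\mathcal P/2\subseteq\mathcal P$, so
$$\int_{\mathcal P}e^{-aF(y)/2}\,dy\le\int_{\mathcal P}e^{-aF(y/2)}\,dy\le2^D\int_{\mathcal P}e^{-aF(y)}\,dy .$$
Thus $\mathbb E\,e^{a\xi/2}\le2^D$. Jensen's and Markov's inequalities give the two bounds. $\square$

We now define the sketch. Put
$$M=\lceil\log_2(2+k/s)\rceil,\qquad b=2sM=O(\gamma^{-1}\log(2+\gamma k)).$$
For each nonterminal $v$ and each $j\in[M]$, choose an independent uniformly random function $h_{v,j}:[k]\to[2s]$. Define a linear map $A_h$, with at most $nb$ output coordinates, by
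$$(A_hx)_{v,j,c}=\sum_{i:\,h_{v,j}(i)=c}x_{v,i}.$$
A sketch $y\in A_h\mathcal X$ determines the lists
$$L_v(y)=\{1\}\cup\{i:\ y_{v,j,h_{v,j}(i)}\ge1/s\text{ for all }j\in[M]\}.$$

**Lemma 6 (the lists are complete and short).**

1. For every $h$ and $x\in\mathcal X$, the list $L_v(A_hx)$ contains every $i$ with $x_{v,i}\ge1/s$.
2. There is a quantity $\Lambda$, depending only on $h$, with $\sum_v(|L_v(y)|-1)\le\Lambda$ for all $y\in A_h\mathcal X$. It satisfies $\mathbb E\Lambda\le2nb$ and $\Pr[\Lambda>2nb+z]\le2^{-z}$.

*Proof.* Part 1 holds because $x$ is nonnegative.

For part 2, consider tuples $S=(S_1,\dots,S_M)$ of subsets of $[2s]$, each of size at most $s$. There are at most $2^b$ such tuples. Let $N_v(S)$ count the $i\in[k]$ with $h_{v,j}(i)\in S_j$ for all $j$. Put $\Lambda_v=\max_SN_v(S)$ and $\Lambda=\sum_v\Lambda_v$.

Each row $y_{v,j,\cdot}$ is nonnegative and sums to one, so at most $s$ of its entries are at least $1/s$. Hence $|L_v(y)|-1\le\Lambda_v$.

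For fixed $S$, each $i$ is counted independently with probability at most $2^{-M}\le s/k$. Therefore
$$\mathbb E\,2^{N_v(S)}\le(1+s/k)^k\le e^s\le2^b.$$
Summing over $S$ gives $\mathbb E\,2^{\Lambda_v}\le2^{2b}$. By independence, $\mathbb E\,2^\Lambda\le2^{2nb}$. Jensen's and Markov's inequalities finish the proof. $\square$

## 3. The algorithm

We may assume $\varepsilon\le1$. For larger $\varepsilon$, run the $1$-DP algorithm on the weights $\lfloor\varepsilon\rfloor w$ and use group privacy. We may also assume that $\varepsilon,\gamma,\beta$ are rational. Put
$$a=\varepsilon/11,\qquad r=\lceil(2/\gamma)\ln(1/\beta)\rceil.$$

We first analyze an ideal algorithm that samples exactly.

1. Choose the hash functions $h$.
2. Sample $y$ by Lemma 5, with $\mathcal Q=\mathcal X$ and $A=A_h$.
3. Let $\mathcal X_y$ consist of the $x\in\mathcal X$ with $\operatorname{supp}x_v\subseteq L_v(y)$ for every nonterminal $v$. Sample $\hat x$ by Lemma 5, with $\mathcal Q=\mathcal X_y$ and $A$ the identity.
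4. Draw $r$ independent copies $R_1,\dots,R_r$ of the rounding scheme, and put $\ell_j(v)=R_j(\hat x_v)$. Output $\ell_j$ with probability proportional to $e^{-a\,\mathrm{cost}(\ell_j)}$.

**Privacy.** Step 1 does not use $w$. Steps 2 and 3 are each $2a$-DP given the earlier outputs. The candidates in Step 4 are a post-processing of $\hat x$. The selection among them is $2a$-DP because cost has sensitivity one. By composition, the ideal algorithm is $6a$-DP.

**The fractional solution.** Let $\xi_2,\xi_3$ be the excesses in Steps 2 and 3. By definition of $F_w$, some $x\in\mathcal X$ has $A_hx=y$ and $f_w(x)=\mathrm{LP}+\xi_2$. This $x$ is used only in the analysis.

By Lemma 4 and Lemma 6(1), the point $(\sigma(x_v))_{v\in V}$ lies in $\mathcal X_y$ and has value at most $(1+\gamma)f_w(x)$. Hence
$$f_w(\hat x)\le(1+\gamma)(\mathrm{LP}+\xi_2)+\xi_3 .$$

The dimension in Step 2 is at most $nb$. The dimension in Step 3 is $\sum_v(|L_v(y)|-1)\le\Lambda$. This bound holds for all sketches at once, so it does not matter that $y$ depends on $h$. Lemmas 5 and 6 give
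$$\mathbb E f_w(\hat x)\le(1+\gamma)\mathrm{LP}+8nb/a=(1+\gamma)\mathrm{LP}+O(\mathcal E).$$
They also give, with probability at least $1-3\beta$,
$$f_w(\hat x)\le(1+\gamma)\mathrm{LP}+O(\mathcal E+\varepsilon^{-1}\log(1/\beta)).$$

**Rounding.** Given $\hat x$, each $\ell_j$ has expected cost at most $\rho f_w(\hat x)$. The selection weights decrease with cost, so the expected selected cost is at most the average cost of the candidates. Thus
$$\mathbb E[\mathrm{cost}]\le(1+\gamma)\rho\,\mathrm{LP}+O(\mathcal E).\tag{1}$$

By Markov's inequality, the probability that all candidates cost more than $(1+\gamma)\rho f_w(\hat x)$ is at most $(1+\gamma)^{-r}\le\beta$. The selected cost exceeds the smallest candidate cost by more than $a^{-1}\ln(r/\beta)$ with probability at most $\beta$. So, with probability at least $1-5\beta$,
$$\mathrm{cost}\le(1+\gamma)^2\rho\,\mathrm{LP}+O(\mathcal E+\varepsilon^{-1}\log(1/\beta)).\tag{2}$$

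## 4. Polynomial time with pure privacy

We now implement the algorithm using finitely many random bits, keeping $\delta=0$. We use polynomial-time linear programming and the following theorem.

**Volume approximation (Dyer, Frieze and Kannan [13]).** Suppose a convex body $K\subset\mathbb R^D$ is given by a membership oracle, a ball inside $K$ and a ball containing $K$. Its volume can be estimated within a factor $e^{\pm\zeta}$, with failure probability $\tau$, in time polynomial in $D$, the encoding length of the balls, $1/\zeta$ and $\log(1/\tau)$.

Let $p_w$ be the output law of the ideal algorithm, and put $\nu=a\gamma$.

**Lemma 7.** For every $w$ and $\tau>0$, there is a law $p'_w$ satisfying $e^{-\nu}p_w\le p'_w\le e^{\nu}p_w$ pointwise that can be sampled within total variation distance $\tau$. The time is polynomial in the input length, $1/\varepsilon$, $1/\gamma$, $\log(1/\beta)$ and $\log(1/\tau)$.

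*Proof.* **Integrating over cells.** Consider either application of Lemma 5. The case $D=0$ is trivial. Otherwise, parametrize the affine hull of $\mathcal P$ by $D$ of its coordinates. A *cell* $K$ is the intersection of $\mathcal P$ with explicitly given rational closed halfspaces. We show how to estimate $Z(K)=\int_Ke^{-aF_w}$.

The cell is a linear image of an explicit rational polytope, so linear programming determines its dimension. If $K$ is empty or has dimension less than $D$, then $Z(K)=0$. Otherwise compute $\phi=\min_KF_w$, and put
$$K_t=\{y\in K:F_w(y)\le\phi+t/a\},\qquad v(t)=\operatorname{vol}K_t .$$

For rational $t>0$, the set $K_t$ has dimension $D$ and is again a linear image of an explicit rational polytope. Linear programming supplies a membership oracle and $D+1$ affinely independent points of $K_t$. These points give an inner ball of polynomial encoding length. Also $K_t\subseteq[0,1]^D$. Hence $v(t)$ can be estimated.

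By Fubini's theorem,
$$Z(K)=e^{-a\phi}\int_0^\infty e^{-t}v(t)\,dt .$$
Since $v$ is nondecreasing, this integral lies between $I$ and $e^\zeta I$, where
$$I=\sum_{j\ge1}\big(e^{-j\zeta}-e^{-(j+1)\zeta}\big)\,v(j\zeta).$$
Convexity gives $v(t)\le t^Dv(1)$ for $t\ge1$, and the integral is at least $v(1)/e$. So truncating the sum at $j\zeta\le\mathrm{poly}(D,\log(1/\zeta))$ changes it by a factor of at most $e^\zeta$. Thus $Z(K)$ can be estimated to any inverse-polynomial relative accuracy, with exponentially small failure probability. The factor $e^{-a\phi}$ is kept symbolically.

**Sampling by binary decisions.** The lists depend only on which coordinates of $y$ are at least $1/s$. We make these decisions one at a time, skipping coordinates that are constant on $\mathcal P$. Each decision splits the current cell into two cells whose intersection has measure zero. We choose between them in proportion to their estimated integrals.

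In Step 3, we similarly bisect the range of each nonconstant coordinate of $\hat x$ a total of $B$ times. There are at most $J=nb+nkB$ decisions altogether. We use estimates accurate within $e^{\pm\nu/(2J)}$.

Define $p'_w$ by the following hypothetical run. Each estimator is conditioned on success, and all random choices have exactly their prescribed probabilities. The point $\hat x$ is drawn from its true conditional law in the final cell, and Step 4 is exact. Every decision then has its ideal conditional probability up to a factor $e^{\pm\nu/J}$. Hence $e^{-\nu}p_w\le p'_w\le e^\nu p_w$.

The actual sampler replaces $\hat x$ by a rational point $x'$ of the final cell. Since $d(\hat x_v,x'_v)\le k2^{-B}/2$ and $\rho\le2$, this changes one of the $r$ labelings with probability at most $rnk2^{-B}$. Choose $B$ to make this at most $\tau/2$.

The other differences are estimator failures, approximate sampling of the $R_j$, and finite precision in the random choices. There are polynomially many of these. Each can be given exponentially small error in polynomial time, so their total can be made at most $\tau/2$. $\square$

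**Proof of Theorem 2.** Let $u$ be the uniform law on multiway cuts, so $u(\ell)\ge k^{-n}$. Define
$$\theta_w=\frac{\beta}{1+a\|w\|_1},\qquad m_w=(1-\theta_w)p_w+\theta_wu,\qquad m'_w=(1-\theta_w)p'_w+\theta_wu .$$
The final algorithm samples $m'_w$ within total variation distance $\tau=\nu\theta_wk^{-n}/2$. Since $\log(1/\tau)$ is polynomial, Lemma 7 allows this in polynomial time. Let $q_w$ be the resulting law.

For every labeling $\ell$, we have $|q_w(\ell)-m'_w(\ell)|\le\tau\le(\nu/2)\,m'_w(\ell)$. Therefore
$$e^{-2\nu}m_w\le q_w\le e^{2\nu}m_w.\tag{3}$$

For neighbors $w,w'$, we have $\theta_w\le(1+a)\theta_{w'}$ and $\theta_{w'}\le(1+a)\theta_w$. Both values are at most $1/2$, so also $1-\theta_w\le(1+a)(1-\theta_{w'})$. The ideal algorithm is $6a$-DP, so $m_w\le e^{7a}m_{w'}$. By (3),
$$q_w\le e^{7a+4\nu}q_{w'}\le e^\varepsilon q_{w'}.$$
Thus the final algorithm is $\varepsilon$-DP.

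The uniform component adds at most $\theta_w\|w\|_1\le1/a$ to the expected cost, and at most $\beta$ to the failure probability. By (3), passing from $m_w$ to $q_w$ multiplies both quantities by at most $e^{2\nu}\le\min(1+\gamma,\,4/3)$.

So (1) holds with ratio $(1+\gamma)^2\rho$, and (2) fails with probability at most $8\beta$. Running the algorithm with $\gamma/3$ and $\beta/8$ proves the theorem. $\square$

## 5. Efficient rounding at the integrality gap

This section proves Theorem 3. It does not involve privacy, and its notation is independent of Sections 2–4. We first treat a fixed number $m$ of terminals, then reduce arbitrary $k$ to fixed $m$.

### 5.1 A fixed number of terminals

**Proposition 8.** For fixed $m\ge2$ and rational $\kappa\in(0,1)$, there is an efficient rounding scheme on $\Delta_m$ of ratio $g_m+O(\kappa)$, with an absolute implied constant.

We will smooth an optimal scheme so that it has a finite description. The smoothed scheme has fractional values, which must be rounded again. This second rounding is lossless wherever only two labels occur, so the main task is to show that three labels rarely meet.

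Given a coloring, call a triple $(p,q,p')$ *bad* if $q$ lies on the segment $[p,p']$ and has a different color from both $p$ and $p'$.

**Lemma 9.** There is a fixed finite list of collinear triples, given in barycentric coordinates, with the following property. In any coloring of a real affine space, if three points have distinct colors, then one of the listed triples, taken relative to those points, is bad.

*Proof.* Let $(1,0,0),(0,1,0),(0,0,1)$ have colors $\mathsf A,\mathsf B,\mathsf C$. Suppose that none of the triples used below is bad. Then each middle point has the color of one of its endpoints.

- The segment from $(0,0,1)$ to $(2,0,-1)$ passes through $(1,0,0)$, so $(2,0,-1)$ has color $\mathsf A$. Similarly, $(0,2,-1)$ has color $\mathsf B$.
- Their midpoint $(1,1,-1)$ has color $\mathsf A$ or $\mathsf B$. By symmetry, assume $\mathsf A$.
- The segment from $(1,1,-1)$ to $(-1,1,1)$ passes through $(0,1,0)$, so $(-1,1,1)$ has color $\mathsf B$.
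- The segment from $(-1,1,1)$ to $(2,-2,1)$ passes through $(0,0,1)$, so $(2,-2,1)$ has color $\mathsf C$.
- The segment from $(0,0,1)$ to $(0,3,-2)$ passes through $(0,1,0)$, so $(0,3,-2)$ has color $\mathsf B$.

The point $(1,\frac12,-\frac12)$ is the midpoint of $(2,-2,1)$ and $(0,3,-2)$, so it has color $\mathsf B$ or $\mathsf C$. It is also the midpoint of $(1,0,0)$ and $(1,1,-1)$, so it has color $\mathsf A$. This is a contradiction.

The list consists of these triples and their images under exchanging the first two coordinates. $\square$

*Proof of Proposition 8.* Let $H=\{x\in\mathbb R^m:\sum_i x_i=1\}$ and $H_0=H-H$. Use the norm $\|z\|=\frac12\|z\|_1$, extend $d$ to $H$ accordingly, and let $\mathbb B$ be the unit ball of $H_0$. Let $\Sigma$ be the union of the edges of $\Delta_m$. Put $c=\kappa/6$ and $g=(1+\kappa)g_m$.

**Step 0: a map that snaps to edges.** Define $\Phi:H\to\Delta_m$ by
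$$\Phi(x)_i=\big((1+\kappa)x_i-\lambda(x)\big)_+,$$
where $\lambda(x)$ is chosen so that the coordinates sum to one. This map is piecewise linear with rational coefficients.

If $\lambda(x)\ge\lambda(y)$, then $(\Phi(x)_i-\Phi(y)_i)_+\le(1+\kappa)(x_i-y_i)_+$. Summing over $i$ shows that $\Phi$ is $(1+\kappa)$-Lipschitz.

Suppose $q\in\Delta_m$ has support $T$ with $|T|\le2$, and $d(x,q)\le c$. We claim that $\Phi(x)$ is supported in $T$. If $\Phi(x)_l>0$ for some $l\notin T$, then $\lambda(x)<(1+\kappa)x_l\le(1+\kappa)c$. Since $\sum_{i\in T}x_i\ge1-c$, this gives
$$\sum_{i\in T}\Phi(x)_i>(1+\kappa)(1-3c)\ge1,$$
which is impossible. Thus $\Phi$ maps the closed $c$-neighborhood of $\Sigma$ into $\Sigma$, and that of $e_i$ to $e_i$.

**Step 1: an optimal scheme.** We use the duality argument of [6]. On any finite set of rational points of $\Delta_m$ containing the vertices, there is a random labeling of ratio $g_m$. Otherwise, Farkas' lemma gives nonnegative weights $w$ on pairs of these points under which every multiway cut costs more than $g_m\sum w_{pq}d(p,q)\ge g_m\mathrm{LP}$. This contradicts the definition of $g_m$.

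By compactness, there is such a random labeling $R_0$ of all rational points of $\Delta_m$.

For $x\in H$, choose rational points $x^{(j)}\in H$, measurably in $x$, with $d(x^{(j)},x)\le2^{-j}$. Put $R(x)=\liminf_jR_0(\Phi(x^{(j)}))$. For each $x$, this sequence is almost surely eventually constant, by the Borel–Cantelli lemma. The map $R$ is jointly measurable in $x$ and the randomness, and
$$\Pr[R(x)\ne R(y)]\le g\,d(x,y),\qquad R(x)=i\ \text{ if }d(x,e_i)<c.\tag{4}$$

**Step 2: three labels rarely meet.** Let $K=\Delta_m+\mathbb B$. For $z\in H_0$, put
$$\psi(z)=\int_K\Pr[R(x)\ne R(x+z)]\,dx.$$
Constants in this step may depend on $m$ and on the fixed vectors involved. By (4), translating the domain of integration by $y$ changes this integral by $O(\|y\|\|z\|)$.

Fix $u\in H_0$ and $0<t<r$. Split the displacement $ru$ into $\lfloor r/t\rfloor$ steps $tu$ and a remainder. A union bound gives
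$$\psi(ru)\le(r/t)\,\psi(tu)+O(r^2)+O(t).$$
Divide by $r$, take the lower limit as $t\to0$, and then the upper limit as $r\to0$. It follows that $\lim_{r\downarrow0}\psi(ru)/r$ exists. By (4), it is finite.

A bad triple $(p,q,p')$ makes the nonnegative quantity
$$\mathbf 1[R(p)\ne R(q)]+\mathbf 1[R(q)\ne R(p')]-\mathbf 1[R(p)\ne R(p')]$$
at least one. Fix $z,u\in H_0$ and $\alpha\in[0,1]$. Then
$$\begin{aligned}
&\int_K\Pr\big[(x+rz,\ x+rz+r\alpha u,\ x+rz+ru)\text{ is bad}\big]\,dx\\
&\qquad\le\psi(r\alpha u)+\psi(r(1-\alpha)u)-\psi(ru)+O(r^2)=o(r).
\end{aligned}$$
By Lemma 9, all fixed $u_1,u_2,u_3\in\mathbb B$ therefore satisfy
$$\int_K\Pr[R(x+ru_1),R(x+ru_2),R(x+ru_3)\text{ are distinct}]\,dx=o(r).\tag{5}$$
By (4), the left side is $O(r)$ uniformly in the $u_j$. By dominated convergence, (5) also holds when the $u_j$ are independent and uniform in $\mathbb B$.

**Step 3: smoothing.** Let $0<r<c/3$, and let $Z$ be uniform in $(c/3)\mathbb B$, independently of $R$. Define a random map $P:\Delta_m\to\Delta_m$ by
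$$P(x)=\mathbb E_{u\sim\mathbb B}\big[e_{R(x+Z+ru)}\big],$$
where only $u$ is averaged. By (4), $P(e_i)=e_i$ and $\mathbb E\,d(P(x),P(y))\le g\,d(x,y)$.

Every realization of $P$ is $L$-Lipschitz, where $L=m/r$. Indeed, for $\|z\|\le2r$, the set $r\mathbb B\cap(z+r\mathbb B)$ contains a ball of radius $r-\|z\|/2$. So the uniform laws on these two balls have total variation distance at most $m\|z\|/r$.

If $d(p,\Sigma)>c/3$, then $p$ has mass more than $c/3$ outside its two largest coordinates. Three independent samples from $p$ are then distinct with probability at least $(c/3m)^3$.

For $x\in\Delta_m$, the point $x+Z$ has a density supported in $K$ and bounded independently of $x$ and $r$. Hence (5) gives $\Pr[d(P(x),\Sigma)>c/3]=o(r)$, uniformly in $x$. Fix $r$ so small that
$$\Pr[d(P(x),\Sigma)>c/3]\le\frac{\kappa}{mL}\qquad\text{for all }x\in\Delta_m.\tag{6}$$

**Step 4: a finite description.** Choose $N$ with $L\sqrt{m/N}\le c/6$. Let $X_N(x)$ be the empirical distribution of $N$ independent samples from $x$. It lies on a finite grid whose points are at least $1/N$ apart, and $\mathbb E\,d(X_N(x),x)\le\sqrt{m/N}$. Coupling the samples optimally gives $\mathbb E\,d(X_N(x),X_N(y))\le d(x,y)$.

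On this grid, round the values of $P$ to a fixed finite set of rational points of $\Delta_m$. Move each value by at most $\min(c/6,\kappa/(2N))$, and leave vertices unchanged. Call the result $P'$. Define the Bernstein polynomial
$$Q(x)=\mathbb E_{X_N}\big[P'(X_N(x))\big].$$
The random map $Q$ ranges over finitely many polynomial maps with rational coefficients, and $Q(e_i)=e_i$. The preceding bounds give
$$\mathbb E\,d(Q(x),Q(y))\le(g+\kappa)\,d(x,y).\tag{7}$$
They also show that every realization of $Q$ is $2L$-Lipschitz and satisfies $d(Q(x),P(x))\le c/3$.

**Step 5: the final scheme.** For $\theta$ uniform in $[0,1)$, let
$$S(p)=\min\{i:p_1+\dots+p_i>\theta\}.$$
This scheme has ratio at most $m$. It separates two points on the same edge of $\Delta_m$ with probability exactly their distance. Hence it separates the endpoints of any curve in $\Sigma$ with probability at most the length of the curve.

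Our scheme is $S\circ\Phi\circ Q$, with $S$ and $Q$ independent. It maps $e_i$ to $i$. By subdividing segments, it suffices to bound the probability of separating $x$ and $y$ when $d(x,y)\le c/(6L)$.

If $d(P(x),\Sigma)\le c/3$, the whole curve $Q([x,y])$ lies within distance $c$ of $\Sigma$. Its image under $\Phi$ then lies in $\Sigma$. The conditional separation probability is thus at most $1+\kappa$ times the length of $Q([x,y])$. By (7) and monotone convergence over dyadic subdivisions, the expected length of this curve is at most $(g+\kappa)d(x,y)$.

Otherwise, the conditional separation probability is at most $m(1+\kappa)\cdot2L\,d(x,y)$. By (6), the total separation probability is at most
$$\big[(1+\kappa)(g+\kappa)+4\kappa\big]\,d(x,y)=(g_m+O(\kappa))\,d(x,y).$$

Finally, replace the finitely many probabilities in the law of $Q$ by rational ones, increasing none by more than a factor $1+\kappa$. The resulting finite table depends only on $m$ and $\kappa$, and is built into the algorithm. Evaluating the scheme requires only rational arithmetic and comparisons with $\theta$, so it is efficient. $\square$

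### 5.2 Arbitrarily many terminals

**Proposition 10.** Fix $m\ge2$. An efficient scheme of ratio $\rho$ on $\Delta_m$ gives an efficient scheme of ratio $\rho(1+8/\ln m)$ on $\Delta_k$, uniformly for all $k$.

*Proof.* Conjugating by a uniformly random permutation, we may assume that the given scheme $R$ is symmetric in the labels. Exchanging coordinates $j$ and $j'$ moves $z\in\Delta_m$ by at most $z_j+z_{j'}$. Thus
$$\Pr[R(z)=j]\le\Pr[R(z)=j']+\rho(z_j+z_{j'}).$$
Averaging over $j'$ and using $\rho\ge1$ gives
$$\Pr[R(z)=j]\le\rho\,(z_j+2/m).\tag{8}$$

Independently choose $R$, a uniformly random function $h:[k]\to[m]$, and $\theta\in[1/m,1)$ with density $1/(\theta\ln m)$. For $p\in\Delta_k$, put $(h_*p)_j=\sum_{h(i)=j}p_i$. Let $R'(p)$ be the least $i$ with
$$p_i>\theta\quad\text{and}\quad h(i)=R(h_*p).$$
If there is no such $i$, let $R'(p)=1$. This scheme is efficient, and $R'(e_i)=i$.

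If $R'(p)\ne R'(q)$, then one of two events occurs.

The first is $R(h_*p)\ne R(h_*q)$. It has probability at most $\rho\,d(p,q)$, because $h_*$ does not increase distances.

The second is that, for some $i$, we have $R(h_*p)=R(h_*q)=h(i)$ and exactly one of $p_i,q_i$ exceeds $\theta$. Fix $i$, and assume by symmetry that $p_i<q_i$. Then
$$\Pr[p_i\le\theta<q_i]\le\frac{q_i-p_i}{\max(p_i,1/m)\,\ln m}.$$
Also $\mathbb E\,(h_*p)_{h(i)}\le p_i+1/m$, so (8) gives
$$\Pr[R(h_*p)=h(i)]\le\rho\,(p_i+3/m)\le4\rho\max(p_i,1/m).$$
These two events are independent, so index $i$ contributes at most $4\rho|p_i-q_i|/\ln m$. Summing over $i$ bounds the probability of the second event by $8\rho\,d(p,q)/\ln m$. $\square$

**Proof of Theorem 3.** Choose $m$ large and $\kappa$ small, depending only on $\gamma$. For each of the finitely many $k\le m$, use Proposition 8. For $k>m$, Propositions 8 and 10 give ratio
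$$(g_m+O(\kappa))(1+8/\ln m)\le g_m+\gamma\le g_k+\gamma.\qquad\square$$

## 6. Optimality

### 6.1 The additive term

The following bound uses the star instances of [1, 2]. The case $\delta=0$ is due to [2]. We include a proof to show that neither a larger ratio nor a small positive $\delta$ helps.

**Proposition 11.** Let $2\le k\le n/2$, $0<\varepsilon\le1$ and $0\le\delta\le\varepsilon/10$. Every $(\varepsilon,\delta)$-DP algorithm has an instance with $\mathrm{OPT}=0$ on which its expected cost is
$$\Omega\!\left(\frac n\varepsilon\,\min\Big\{\log k,\ \log\frac\varepsilon\delta\Big\}\right).$$

*Proof.* Join each nonterminal $v$ to an independent uniformly random terminal $t_{\pi(v)}$ by an edge of integer weight $W$. Then $\mathrm{OPT}=0$, and each $v$ with $\ell(v)\ne\pi(v)$ contributes $W$ to the cost.

If the edge at $v$ is deleted, the output is independent of $\pi(v)$. Under the resulting law $\Pr'$, we therefore have $\ell(v)=\pi(v)$ with probability $1/k$. Group privacy, applied for each fixed $\pi$ and then averaged, gives
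$$\Pr[E]\le e^{\varepsilon W}\big(\Pr{}'[E]+\delta/\varepsilon\big)$$
for every event $E$. The same holds with the two laws exchanged.

First take $W=\lfloor1/\varepsilon\rfloor$. Then $\Pr[\ell(v)\ne\pi(v)]\ge\frac1{2e}-\frac1{10}>0.08$. This gives expected cost $\Omega(n/\varepsilon)$.

Next put $q=1/k+\delta/\varepsilon$ and $\lambda=\ln(1/(2q))$. If $\lambda\ge1$, take $W=\lfloor\lambda/\varepsilon\rfloor$. Then $\Pr[\ell(v)=\pi(v)]\le e^\lambda q=1/2$. This gives expected cost $\Omega(n\lambda/\varepsilon)$.

Since $\min\{\ln k,\ln(\varepsilon/\delta)\}\le\lambda+\ln4$, one of these two bounds proves the claim. $\square$

For fixed $\gamma$, the additive term of Theorem 1 is therefore optimal up to a constant factor in this range of $k$ and $\varepsilon$. This remains true among inefficient $(\varepsilon,\delta)$-DP algorithms with $\delta\le\varepsilon/(10k)$, whatever their approximation ratio.

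### 6.2 The ratio

Suppose a polynomial-time algorithm, private or not, has expected cost at most $\rho\cdot\mathrm{OPT}+\mathrm{poly}(n)$. Multiplying integer weights by a sufficiently large polynomial makes the additive term negligible. This gives a randomized $(\rho+o(1))$-approximation.

For fixed $k\ge3$, the result of [8] then implies $\rho\ge g_k$, assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. A proof of the conjecture has been announced in [17]. None of our upper bounds depends on it.
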